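\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Index}{{\mathrm{Index}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cO}{{\mathcal{O}}}

\title[The index of inclusions with the Rohlin property]
{The values of the Watatani index for inclusions of $C^*$-algebras with the Rohlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which numbers occur as the index of an inclusion of unital $C^*$-algebras with the Rohlin property. For expectations preserving a tracial state, we find a discrete series, a gap above $4$, and a continuous series:
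\begin{itemize}
\item The indices not exceeding $4$ are exactly $1$, $2$, $3$, $4\cos^2(\pi/10)$, $4\cos^2(\pi/18)$ and $4$. All six occur for simple AF algebras.
\item No index lies between $4$ and $4.061\ldots$, and every index below $4.147\ldots$ is the square of the norm of a finite graph.
\item Every real number $\lambda\geq 3+\sqrt5$ occurs for separable simple $C^*$-algebras with a unique tracial state.
\end{itemize}
Moreover, every unital Kirchberg algebra has an extension with the Rohlin property of any prescribed index $\lambda\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

M.~Izumi \cite{Iz} classified finite group actions with the Rohlin property. H.~Osaka, K.~Kodaka and T.~Teruya \cite{OKT} carried this property over to inclusions $A\supset P$ of finite index in the sense of Y.~Watatani \cite{Wa}. They showed that it lets $P$ inherit from $A$ the AF property, stable rank one and real rank zero. Many more properties are now known to descend in this way; see \cite{BS}.

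It has been less clear how much larger this class of inclusions is than the class of fixed point algebras. The examples in \cite{OKT} come from a finite group and a subgroup, and those in \cite{KT} come from finite dimensional $C^*$-Hopf algebras. Their indices are integers. On the other hand, V.~Jones \cite{Jo} proved that the indices of subfactors fill the set
$$
\{4\cos^2(\pi/n): n\geq3\}\cup[4,\infty),
$$
and S.~Popa \cite{Po93} realized all of these values by irreducible subfactors. We ask for the corresponding theorem for inclusions with the Rohlin property.

Let $\cR$ be the set of real numbers $\lambda$ for which some conditional expectation $E$ on a unital $C^*$-algebra has the Rohlin property, satisfies $\Index E=\lambda\cdot1$, and preserves a tracial state. For $k\geq0$, let $T_k$ be the tree obtained by joining three paths with $1$, $3$ and $k$ edges at a common endpoint, and put $\lambda_k=\Vert T_k\Vert^2$. The first four trees are $A_5$, $D_6$, $E_7$ and $\tilde E_7$. The sequence $(\lambda_k)$ is strictly increasing, and
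$$
\lambda_0=3,\quad \lambda_1=4\cos^2\frac{\pi}{10},\quad \lambda_2=4\cos^2\frac{\pi}{18},\quad \lambda_3=4,\quad \lambda_4=4.061\ldots .
$$
Let $\lambda_\infty=4.147\ldots$ be the real root of $x^3-7x^2+14x-9$.

\begin{thm}\label{thm:restriction}
$\cR\subset\{1,2\}\cup\{\lambda_k:k\geq0\}\cup[\lambda_\infty,\infty)$.
\end{thm}

\begin{thm}\label{thm:existence}
Inclusions $A\supset P$ with the Rohlin property and index $\lambda$ exist in each of the following situations. In (1) and (2) the expectation preserves the trace.
\begin{enumerate}
\item $A$ and $P$ are simple unital AF algebras with a unique tracial state, and either $\lambda=4\cos^2(\pi/18)$ or $\lambda=1+\mu_1+\dots+\mu_r$, where $r\geq0$ and the $\mu_i$ are indices of irreducible subfactors of finite depth.
\item $A$ and $P$ are separable simple unital $C^*$-algebras with a unique tracial state, and $\lambda\geq3+\sqrt5$ is arbitrary.
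\item $P$ is any given unital Kirchberg algebra, $A$ is a Kirchberg algebra, and $\lambda\geq5$ is arbitrary.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
$\cR\supset[3+\sqrt5,\infty)$, and
$$
\cR\cap[1,\lambda_4)=\Big\{1,\ 2,\ 3,\ 4\cos^2\frac{\pi}{10},\ 4\cos^2\frac{\pi}{18},\ 4\Big\}.
$$
\end{cor}

Thus only five members of Jones' discrete series survive, those with $n=3,4,6,10,18$, while the index can also be transcendental. As far as we know, neither a restriction beyond that of Jones nor an example of non-integer index was known before.

Popa \cite{Po23} conjectured that the index of an irreducible hyperfinite subfactor is the square of the norm of a graph, which would leave a gap above $4$. Theorem~\ref{thm:restriction} shows that, below $\lambda_\infty$, the Rohlin property forces this conclusion with no amenability assumption at all. It also applies to II$_1$ factors (Corollary~\ref{cor:factor}), but it does not settle Popa's conjecture. Recently K.~Kitamura \cite{Ki} constructed inclusions of classifiable $C^*$-algebras with Temperley--Lieb--Jones standard invariant; our concern here is the additional constraint imposed by the Rohlin property.

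The proof of Theorem~\ref{thm:restriction} uses the recursion for projections due to Jones and H.~Wenzl \cite{Jo,We}. Popa \cite{Po89} applied that recursion to a single projection with scalar expectation; see also \cite{Ca}. The new point is to run it against a sequence of shifted Rohlin projections. The expectations which then appear are no longer scalars. We obtain one restriction from an eigenvalue of such an operator and a second one from the trace, and the two alternate.

Our determination of $\cR$ is not complete. We do not know whether $\lambda_k\in\cR$ for $k\geq4$, and between $\lambda_\infty$ and $3+\sqrt5$ we realize only countably many values. We do not claim that the algebras in Theorem~\ref{thm:existence}~(2) are nuclear.

Section~\ref{sec:prelim} fixes notation and records two lemmas used in the constructions. Theorem~\ref{thm:restriction} is proved in Section~\ref{sec:restriction}. Section~\ref{sec:examples} contains the AF examples and Section~\ref{sec:continuous} the continuous series.

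\section{Preliminaries}\label{sec:prelim}

\subsection{Index theory for $C^*$-algebras}

Let $E\colon A\to P$ be a conditional expectation for a unital inclusion. A finite family $\{u_j\}\subset A$ is a {\it quasi-basis} if $x=\sum_ju_jE(u_j^*x)$ for all $x\in A$, and then $\Index E=\sum_ju_ju_j^*$. In this paper the index is always a scalar $\lambda$. This is automatic when $A$ is simple.

Iterating the basic construction gives a tower
$$
P=A_{-1}\subset A=A_0\subset A_1\subset A_2\subset\cdots
$$
with faithful expectations $E_i\colon A_i\to A_{i-1}$ of index $\lambda$, where $E_0=E$, and Jones projections $f_i\in A_i$ for $i\geq1$. We use the following facts from \cite{Wa}. The projection $f_{i+1}$ commutes with $A_{i-1}$, the algebra $A_{i+1}$ is the linear span of $A_if_{i+1}A_i$, and
\begin{equation}\label{eq:jones}
f_{i+1}xf_{i+1}=E_i(x)f_{i+1}\quad(x\in A_i),\qquad E_{i+1}(f_{i+1})=\lambda^{-1}.
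\end{equation}
A family $\{u_j\}\subset A_i$ is a quasi-basis for $E_i$ if and only if $\sum_ju_jf_{i+1}u_j^*=1$. In that case $\{\lambda^{1/2}u_jf_{i+1}\}$ is a quasi-basis for $E_{i+1}$. If $\tau$ is a tracial state on $A$ with $\tau\circ E=\tau$, then \eqref{eq:jones} shows that $\tau\circ E_1\circ\dots\circ E_i$ is tracial on $A_i$.

Our examples are built from the following inclusions. Take a finite graph without isolated vertices, with each edge $a$ directed from $s(a)\in V_0$ to $t(a)\in V_1$. Let $Q$ be $\C$ or a II$_1$ factor, and let $H_v$, for $v\in V_0$, be nonzero right Hilbert $Q$-modules of finite dimension. Put
\begin{equation}\label{eq:graph}
P=\bigoplus_{v\in V_0}\End_Q(H_v)\subset A=\bigoplus_{v'\in V_1}\End_Q\Big(\bigoplus_{t(a)=v'}H_{s(a)}\Big),
\end{equation}
with $P$ acting diagonally. Weights $\omega_a>0$ with $\sum_{s(a)=v}\omega_a=1$ for each $v$ define an expectation $E(x)_v=\sum_{s(a)=v}\omega_ax_{aa}$.

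\begin{lem}\label{lem:graph}
On the summand of $A$ labelled by $v'$, $\Index E$ equals $\sum_{t(a)=v'}\omega_a^{-1}$.
\end{lem}

\begin{proof}
For each edge $a$ choose finitely many $x_{a,j}\in A$ which vanish off the copy of $H_{s(a)}$ labelled by $a$, such that $\sum_jx_{a,j}x_{a,j}^*$ is the unit of the summand $t(a)$. Then $\{\omega_a^{-1/2}x_{a,j}\}_{a,j}$ is a quasi-basis.
\end{proof}

In particular, suppose that $d$ is a positive eigenvector of the underlying undirected graph with eigenvalue $\delta$, and that
\begin{equation}\label{eq:weights}
\omega_a=\frac{d(t(a))}{\delta\, d(s(a))}.
\end{equation}
Then $\Index E=\delta^2$, and $E$ preserves the trace on $A$ with weights $d(v')$. This covers the inclusion $\End(H)\subset\End(H\otimes X)$ in a unitary fusion or multifusion category, with the normalized partial trace over $X$ as expectation, provided that $H$ contains all simple objects of the relevant parity.

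\subsection{The Rohlin property}

Write $A^\infty=l^\infty(\mathbb N,A)/c_0(A)$ and $A_\infty=A^\infty\cap A'$. The expectation induced by $E$ on $A^\infty$ is denoted by $E^\infty$.

\begin{dfn}[\cite{OKT}]
An expectation $E\colon A\to P$ of finite index has the {\it Rohlin property} if some projection $e\in A_\infty$ satisfies $E^\infty(e)=(\Index E)^{-1}$ and $xe\neq0$ for every nonzero $x\in A$.
\end{dfn}

The last condition is automatic for simple $A$.

\begin{lem}\label{lem:limit}
Let $E^{(k)}\colon A^{(k)}\to P^{(k)}$ be expectations of index $\lambda$. Suppose that $A^{(k)}\subset A^{(k+1)}$ unitally and that $E^{(k+1)}$ extends $E^{(k)}$. Then the expectation $E\colon A\to P$ between the inductive limits has index $\lambda$.

Suppose also that $A$ is simple, and that for each $k$ there is a projection $e_k\in A$ which commutes with $A^{(k)}$ and satisfies $E(e_k)=\lambda^{-1}$. Then $E$ has the Rohlin property.
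\end{lem}

\begin{proof}
Let $\{u_j\}$ be a quasi-basis for $E^{(1)}$, and let $f$ be the Jones projection of $E^{(k)}$. Then $\sum_ju_jfu_j^*$ is a projection. Its image under the dual expectation is $\lambda^{-1}\sum_ju_ju_j^*=1$, so it equals $1$. Hence $\{u_j\}$ is a quasi-basis for every $E^{(k)}$, and therefore for $E$. For the second statement, take $e=(e_k)_k$.
\end{proof}

\section{Restrictions on the index}\label{sec:restriction}

Throughout this section $E\colon A\to P$ has index $\lambda$, has the Rohlin property, and preserves a tracial state $\tau$.

\subsection{Rohlin projections in the tower}

\begin{lem}\label{lem:shift}
For $m=0,2,4,\dots$ there are projections $g_m\in A_m^\infty\cap A_m'$ such that
\begin{equation}\label{eq:g}
E_m^\infty(g_m)=\lambda^{-1},\qquad g_mg_{m+2}=g_mf_{m+2}=g_{m+2}f_{m+2}.
\end{equation}
\end{lem}

\begin{proof}
Let $g_0$ be a Rohlin projection. Suppose that $g=g_m$ has been constructed. Let $\{u_j\}$ be a quasi-basis for $E_m$, put $v_j=\lambda^{1/2}u_jf_{m+1}$ and $f=f_{m+2}$, and define
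$$
g'=\sum_jv_jgfv_j^*.
$$
This element is self-adjoint, since $f$ commutes with $A_m^\infty$. As $g$ commutes with $A_m$, for $x\in A_{m+1}$ we have
$$
g'xf=\sum_jv_jE_{m+1}(v_j^*x)gf=xgf.
$$
Taking adjoints gives $fyg'=fgy$ for $y\in A_{m+1}$. Hence $g'$ commutes with every $xfy$, that is, with $A_{m+2}$. The same formula gives $g'f=gf$ and $g'^2=g'$. Next,
$$
E_{m+2}^\infty(g')=\sum_ju_jf_{m+1}gf_{m+1}u_j^*=\lambda^{-1}\sum_ju_jf_{m+1}u_j^*=\lambda^{-1}.
$$
Finally, as observed in \cite{OKT}, $\lambda gf_{m+1}g$ is a subprojection of $g$ with the same image as $g$ under the faithful map $E_{m+1}^\infty$. So $gf_{m+1}g=\lambda^{-1}g$, and
$$
gg'=\lambda\sum_ju_j(gf_{m+1}g)ff_{m+1}u_j^*=gf\sum_ju_jf_{m+1}u_j^*=gf.
$$
Put $g_{m+2}=g'$.
\end{proof}

Extend $\tau$ to the tower, and then to $\bigcup_iA_i^\infty$ by a limit along a free ultrafilter. Let $M_i$ be the weak closure of $A_i^\infty$ in the resulting GNS representation. We obtain finite von Neumann algebras $M_i$ with a common faithful normal trace $\tau$ and trace preserving expectations $E_i\colon M_i\to M_{i-1}$. The relations \eqref{eq:jones} hold for $x\in M_i$, and $f_{i+1}$ commutes with $M_{i-1}$. The projection $g_m\in M_m$ satisfies \eqref{eq:g} and commutes with $f_1,\dots,f_m$ and with $g_{m+2}$. For the rest of the section we work in these algebras, and we write $p^\perp=1-p$.

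The following is an operator valued form of the recursion in \cite{We,Po89}.

\begin{lem}\label{lem:reflection}
Let $p\in M_i$ be a projection, $i\geq1$. Suppose that $b=\lambda E_i(p)$ is invertible in the corner given by its support $p'$, with inverse $b^{-1}$ there. Then $q=p\wedge f_{i+1}^\perp$ satisfies
$$
q=p-\lambda pf_{i+1}b^{-1}p,\qquad \lambda E_{i+1}(q)=\lambda(p-pb^{-1}p),\qquad \tau(q)=\tau(p)-\frac{\tau(p')}{\lambda}.
$$
\end{lem}

\begin{proof}
Put $v=\lambda^{1/2}pf_{i+1}b^{-1/2}$. By \eqref{eq:jones}, $v^*v=p'f_{i+1}$. Since $p\leq p'$, the projection $vv^*=\lambda pf_{i+1}b^{-1}p$ is the range projection of $pf_{i+1}$. Thus $q=p-vv^*$, and the formulas follow.
\end{proof}

Define the Jones--Wenzl projections by $j_0=j_1=1$ and $j_{m+1}=j_m\wedge f_{m+1}^\perp$ for $m\geq1$. Put
$$
\beta_1=\lambda,\qquad \beta_{m+1}=\lambda-\lambda/\beta_m,
$$
for as long as $\beta_m>0$. If $m\geq 2$ and $\beta_1,\dots,\beta_{m-1}>0$, then Lemma~\ref{lem:reflection} gives inductively $\tau(j_{m-1})>0$ and
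\begin{equation}\label{eq:jw}
\begin{gathered}
j_m=j_{m-1}-\frac{\lambda}{\beta_{m-1}}j_{m-1}f_mj_{m-1},\qquad \lambda E_m(j_m)=\beta_mj_{m-1},\\
\tau(j_m)=\tau(j_{m-1})-\lambda^{-1}\tau(j_{m-2}).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:indep}
If $m$ is even and $\beta_1,\dots,\beta_{m-1}>0$, then $\tau(j_mg_m)=\lambda^{-1}\tau(j_m)$.
\end{lem}

\begin{proof}
This is clear for $m=0$. For $m\geq2$, the projection $g_m$ commutes with $j_{m-1}$, so \eqref{eq:g} gives
\begin{align*}
\tau(g_mj_{m-1}f_mj_{m-1})&=\tau(f_mg_{m-2}j_{m-1})=\lambda^{-1}\tau(g_{m-2}j_{m-1})\\
&=\lambda^{-2}\beta_{m-1}\tau(g_{m-2}j_{m-2}).
\end{align*}
Hence $\tau(j_mg_m)=\lambda^{-1}\tau(j_{m-1})-\lambda^{-1}\tau(j_{m-2}g_{m-2})$. Now use induction and the last formula in \eqref{eq:jw}.
\end{proof}

\subsection{Two inequalities}

For even $m\geq0$ put
$$
r_{m+1}=j_{m+1}\wedge g_m^\perp,\qquad
w_{m+2}=r_{m+1}\wedge f_{m+2}^\perp\wedge g_{m+2}^\perp,\qquad
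t_{m+3}=w_{m+2}\wedge f_{m+3}^\perp.
$$
The projection $g_{m+2}$ commutes with $r_{m+1}$ and with $f_{m+2}$, and
$$
f_{m+2}g_{m+2}r_{m+1}=f_{m+2}g_mr_{m+1}=0.
$$
Therefore
\begin{equation}\label{eq:rw}
g_{m+2}r_{m+1}\leq j_{m+2},\qquad w_{m+2}=(r_{m+1}\wedge f_{m+2}^\perp)-g_{m+2}r_{m+1}.
\end{equation}

\begin{lem}\label{lem:start}
Either $\lambda\in\{1,2,3\}$, or $\lambda>3$ and $t_3\neq0$.
\end{lem}

\begin{proof}
Let $\lambda>1$. Then $r_1=1-g_0$ is a nonzero projection in $M_0$, so it commutes with $f_2$. By \eqref{eq:rw}, $\lambda E_2(w_2)=(\lambda-2)r_1$, whence $\lambda\geq2$. If $\lambda>2$, Lemma~\ref{lem:reflection} gives $\tau(t_3)=\lambda^{-1}(\lambda-3)\tau(r_1)$.
\end{proof}

From now on let $\lambda>3$, and put
$$
\gamma=2+\frac1{\lambda-2}.
$$

\begin{prp}\label{prp:step}
Let $m\geq2$ be even. Suppose that $\beta_1,\dots,\beta_{m-1}>0$ and $\beta_m>2$.
\begin{enumerate}
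\item If $t_{m+1}\neq0$, then $\beta_m\geq\gamma$.
\item If $\beta_m>\gamma$, then
$$
\tau(t_{m+3})=\lambda^{-3}(\lambda-2)\,\beta_m\,(\beta_{m+1}-\gamma)\,\tau(j_{m-1}).
$$
\end{enumerate}
\end{prp}

\begin{proof}
Write $\beta=\beta_m$, $p=j_m(1-g_m)$, $r=r_{m+1}$ and $w=w_{m+2}$. Note that $r=p\wedge f_{m+1}^\perp$. We compute three successive expectations.

First, $j_mg_m\leq j_{m-1}g_m$ and $\lambda E_m(j_{m-1}g_m)=j_{m-1}$. Hence
$$
b_0:=\lambda E_m(p)=\beta j_{m-1}-\lambda E_m(j_mg_m)\geq(\beta-1)j_{m-1},
$$
and the support of $b_0$ is $j_{m-1}$. Second, Lemma~\ref{lem:reflection} gives
$$
b_1:=\lambda E_{m+1}(r)=\lambda(p-pb_0^{-1}p)\geq\lambda\,\frac{\beta-2}{\beta-1}\,p,
$$
and the support of $b_1$ is $p$. Third, by Lemma~\ref{lem:reflection} and \eqref{eq:rw},
\begin{equation}\label{eq:b2}
b_2:=\lambda E_{m+2}(w)=(\lambda-1)r-\lambda rb_1^{-1}r\geq\varepsilon r,
\qquad\text{where }\varepsilon=\lambda-2-\frac1{\beta-2}.
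\end{equation}
The number $\varepsilon$ has the same sign as $\beta-\gamma$.

(1) We show that the bound in \eqref{eq:b2} is attained on $t=t_{m+1}$. The definitions give $t\leq w_m\leq r_{m-1}\leq j_{m-1}$ and $w_m\leq p$, and so also $t\leq r$. By \eqref{eq:rw} we have $j_mg_mr_{m-1}=g_mr_{m-1}$. Since $r_{m-1}\in M_{m-1}$, it follows that
$$
\lambda E_m(j_mg_m)r_{m-1}=\lambda E_m(g_m)r_{m-1}=r_{m-1}.
$$
We obtain in turn
$$
b_0t=(\beta-1)t,\qquad b_1t=\lambda\,\frac{\beta-2}{\beta-1}\,t,\qquad b_2t=\varepsilon t.
$$
As $b_2\geq0$ and $t\neq0$, we conclude that $\varepsilon\geq0$.

(2) Now $\varepsilon>0$, so $b_2$ has support $r$ and is invertible in that corner. Put $x=\tau(j_{m-1})$. Lemma~\ref{lem:indep} gives $\tau(p)=\lambda^{-2}(\lambda-1)\beta x$. Three applications of Lemma~\ref{lem:reflection}, together with \eqref{eq:rw}, give
$$
\tau(r)=\tau(p)-\frac x\lambda,\qquad
\tau(w)=\tau(r)-\frac{\tau(p)}\lambda-\frac{\tau(r)}\lambda,\qquad
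\tau(t_{m+3})=\tau(w)-\frac{\tau(r)}\lambda.
$$
Therefore
$$
\tau(t_{m+3})=\lambda^{-3}\big[(\lambda-1)(\lambda-3)\beta-\lambda(\lambda-2)\big]x.
$$
This is the stated formula, because $(\lambda-2)(\lambda-\gamma)=(\lambda-1)(\lambda-3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
By Lemma~\ref{lem:start} we may assume that $\lambda>3$ and $t_3\neq0$. Then $\beta_1=\lambda>\gamma$.

Let $m\geq2$ be even, and suppose that $\beta_1,\dots,\beta_{m-1}>\gamma$ and $t_{m+1}\neq0$. Then
$$
\beta_m>\lambda-\frac\lambda\gamma=2+\frac{(\lambda-2)(\lambda-3)}{2\lambda-3}>2.
$$
By Proposition~\ref{prp:step}~(1), $\beta_m\geq\gamma$. If this inequality is strict, part (2) shows that $\beta_{m+1}\geq\gamma$. If that is strict too, part (2) shows that $t_{m+3}\neq0$, and we may continue with $m+2$. Thus one of the following holds.

{\it Case 1: for some $k\geq1$ we have $\beta_1,\dots,\beta_k>\gamma$ and $\beta_{k+1}=\gamma$.}
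Since $\lambda>3$, the numbers $\beta_1,\beta_2,\beta_3$ are positive and $\lambda/\beta_3=\gamma-1$. So the equation $\beta_{k+1}=\gamma$ reads
\begin{equation}\label{eq:star}
\beta_1^{-1}+\beta_3^{-1}+\beta_k^{-1}=1.
\end{equation}
Put $\delta=\lambda^{1/2}$, $d_0=1$ and $d_i=\beta_id_{i-1}/\delta$. Then $d_1=\delta$ and $d_{i+1}+d_{i-1}=\delta d_i$. On the arm of $T_k$ with $l$ edges, give the vertex at distance $i$ from the free end the weight $d_i/d_l$. By \eqref{eq:star} this is a positive eigenvector of $T_k$ with eigenvalue $\delta$. Hence $\lambda=\lambda_k$.

{\it Case 2: $\beta_k>\gamma$ for all $k$.}
The sequence $(\beta_k)$ decreases, so it converges to a solution $\beta\geq\gamma$ of $\beta^2=\lambda(\beta-1)$. Hence $\lambda\geq4$ and
$$
\tfrac12\big(\lambda+\sqrt{\lambda^2-4\lambda}\,\big)\geq2+\frac1{\lambda-2}.
$$
On $[4,\infty)$ the left side increases to infinity, the right side decreases, and the inequality fails at $4$. Equality implies $\gamma^2=\lambda(\gamma-1)$, that is, $\lambda^3-7\lambda^2+14\lambda-9=0$. Therefore $\lambda\geq\lambda_\infty$.
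\end{proof}

\section{Examples}\label{sec:examples}

In this section we prove Theorem~\ref{thm:existence}~(1). Recall that a unital AF algebra whose Bratteli diagram repeats one primitive matrix is simple and has a unique tracial state. We omit the tensor sign between objects.

\subsection{Adding a trivial summand}

If $P\subset A$ has index $\mu$, then $P\subset P\oplus A$ has an expectation of index $1+\mu$, and the central projection $(1,0)$ has expectation $(1+\mu)^{-1}$. It remains to make the larger algebra simple.

\begin{prp}\label{prp:sum}
Let $\mu_1,\dots,\mu_r$ be indices of irreducible II$_1$ subfactors of finite depth, the value $1$ being allowed. Then $\lambda=1+\sum_i\mu_i$ is the index of a trace preserving expectation with the Rohlin property between simple unital AF algebras with a unique tracial state.
\end{prp}

\begin{proof}
The case $r=0$ is trivial. Let $N\subset M$ be the $i$-th subfactor and $X={}_NL^2(M)_M$. Consider
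$$
C_k^i=\End\big((\bar XX)^k\bar X\big)\subset D_k^i=\End\big((\bar XX)^{k+1}\big),
$$
with the partial trace $F_i$ over the last factor $X$ as expectation. We take $k$ so large that the depth has been reached for all $i$; then $F_i$ has index $\mu_i$. Tensoring on the left by $\bar XX$ embeds each stage in the next, compatibly with $F_i$ and with the traces. The inclusion matrices of these embeddings do not depend on $k$, and they are irreducible with positive diagonal (see \cite[Chapter 4]{GHJ}).

Let $p_i\in C_k^i$ and $z_i\in D_k^i$ be the central projections belonging to $\bar X$ and to the trivial bimodule. The latter is adjacent only to $\bar X$ in the graph of the inclusion, by a single edge. So $xp_i\mapsto xz_i$ is an isomorphism from $C_k^ip_i$ onto $D_k^iz_i$, and $F_i(z_i)=\mu_i^{-1}p_i$ by \eqref{eq:weights}.

Put $P^{(k)}=C_k^1\otimes\dots\otimes C_k^r\otimes M_{r+1}^{\otimes k}$. Let $B_k^i$ be the same tensor product with $C_k^i$ replaced by $D_k^i$. Embed $P^{(k)}$ diagonally in
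$$
A^{(k)}=P^{(k)}\oplus B_k^1\oplus\dots\oplus B_k^r,
$$
and define
$$
E^{(k)}(x_0,\dots,x_r)=\lambda^{-1}\Big(x_0+\sum_i\mu_iF_i(x_i)\Big).
$$
This expectation has index $\lambda$ by Lemma~\ref{lem:graph}.

Let $\sigma_i$ be the automorphism of $A^{(k)}$ which exchanges $xp_i$ in the first summand with $xz_i\in B_k^i$, for $x\in P^{(k)}$, and fixes the complementary ideal. It fixes the diagonal copy of $P^{(k)}$ pointwise. It also preserves $E^{(k)}$, since both exchanged elements have expectation $\lambda^{-1}xp_i$. Define $A^{(k)}\to A^{(k+1)}$ by applying
$$
x\mapsto\mathrm{diag}(x,\sigma_1(x),\dots,\sigma_r(x))\in A^{(k)}\otimes M_{r+1}
$$
and then the embeddings of the first paragraph in each summand. These maps respect the subalgebras and the expectations.

The inclusion matrices for $P^{(k)}$ and for $A^{(k)}$ do not depend on $k$ and have positive diagonal. The first is primitive, being a multiple of a tensor product of primitive matrices. The second is irreducible on each of the $r+1$ summands, and $\sigma_i$ connects the first summand with $B_k^i$ in both directions. So it is primitive as well. The trace of the limit $P$ restricts to the product of the categorical traces, and its composition with $E$ is tracial on every summand of $A^{(k)}$.

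Finally, $e_k=(1,0,\dots,0)$ is central in $A^{(k)}$ and $E^{(k)}(e_k)=\lambda^{-1}$. Apply Lemma~\ref{lem:limit}.
\end{proof}

Jones' subfactors of index $1$, $2$, $4\cos^2(\pi/5)$ and $3$ give $\lambda=2$, $3$, $4\cos^2(\pi/10)$ and $4$.

\subsection{The exceptional value}

The remaining value is not of the above form. It comes from the $E_7$ Q-system.

\begin{prp}\label{prp:E7}
The conclusion of Proposition~\ref{prp:sum} holds for $\lambda=4\cos^2(\pi/18)$.
\end{prp}

\begin{proof}
We work in the unitary modular tensor category of $SU(2)$ at level $16$. It has simple objects $U_0,\dots,U_{16}$, a braiding $c$, and an $S$-matrix proportional to $\sin((a+1)(b+1)\pi/18)$. The object $X=U_1$ has dimension $\delta=\lambda^{1/2}$. The object
$$
\theta=U_0\oplus U_8\oplus U_{16}
$$
carries a Q-system, that is, a special $C^*$-Frobenius algebra structure; see \cite{BEK,KO}. Its dimension is $2+1/\sin(\pi/18)=2\lambda$. Normalize the unit to be an isometry. Then the multiplication $m$ satisfies $mm^*=2\lambda$, so
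$$
e=(2\lambda)^{-1}m^*m\in\End(\theta\theta)
$$
is a projection.

Let $q_a\in\End(\theta)$ be the projection onto $U_a$, and put
$$
h_a=(m\otimes1)(1\otimes q_a\otimes1)(1\otimes m^*).
$$
Then $h_0=1$, and the Frobenius relation gives $2\lambda e=1+h_8+h_{16}$. Since $\theta_0=U_0\oplus U_{16}$ is a sub-Q-system of dimension $2$, the element $p_+=(1+h_{16})/2$ is the projection onto $\theta\otimes_{\theta_0}\theta$. In particular $e\leq p_+$, and $h_{16}$ is a self-adjoint unitary. Put $p_-=1-p_+$, and let $Y_\pm$ be the range of $p_\pm$.

Let $X$ cross over the first copy of $\theta$ and under the second:
$$
\sigma=(1\otimes c_{\theta,X}^{-1})(c_{X,\theta}\otimes1)\colon X\theta\theta\to\theta\theta X.
$$
For $x\in\End(\theta\theta)$ put $\Phi(x)=(\id\otimes\tr_X)(\sigma(1\otimes x)\sigma^*)$, where $\tr_X$ is normalized. The diagram for $h_a$ consists of two vertical strands joined by a rung labelled $U_a$. In $\Phi(h_a)$ the closed $X$-strand lies over one vertical strand and under the other, so it slides to a small circle linking the rung. Hence
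$$
\Phi(h_a)=\frac{S_{1a}}{\delta S_{0a}}\,h_a=\frac{\cos((a+1)\pi/18)}{\cos(\pi/18)}\,h_a.
$$
Thus $\Phi(h_8)=0$ and $\Phi(h_{16})=-h_{16}$, and therefore
\begin{equation}\label{eq:E7}
\Phi(e)=(2\lambda)^{-1}(1-h_{16})=\lambda^{-1}p_-.
\end{equation}
A unitary whose image under a faithful expectation is unitary equals that image. So $\sigma(1\otimes h_{16})\sigma^*=-h_{16}\otimes1$, and $\sigma$ restricts to a unitary $XY_+\to Y_-X$.

Put $H_0=X^{16}$, $H_{k+1}=X^2H_kY_-$ and
$$
P^{(k)}=\End(H_k)\subset A^{(k)}=\End(H_kX).
$$
Each $H_k$ contains all even simple objects, so the partial trace $E^{(k)}$ over $X$ has index $\lambda$. Embed $A^{(k)}$ in $A^{(k+1)}$ by
$$
x\mapsto(1\otimes\sigma)(1_{X^2}\otimes x\otimes1_{Y_+})(1\otimes\sigma)^*.
$$
This sends $y\in P^{(k)}$ to $1_{X^2}\otimes y\otimes1_{Y_-}$ and preserves the categorical traces. By naturality of the braiding it is compatible with the partial traces over $X$.

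The inclusion matrices are given by multiplication by $X^2Y_-$ on the even and on the odd simple objects. They are primitive, because multiplication by $X^2$ is primitive and $Y_-$ is a nonzero even object. Finally,
$$
e_k=1_{X^2H_k}\otimes\sigma(1_X\otimes e)\sigma^*\in A^{(k+1)}
$$
commutes with the image of $A^{(k)}$, and $E^{(k+1)}(e_k)=\lambda^{-1}$ by \eqref{eq:E7}. Apply Lemma~\ref{lem:limit}.
\end{proof}

\section{Inclusions with a continuous range of indices}\label{sec:continuous}

\subsection{Algebras with a unique tracial state}

We say that a II$_1$ subfactor $N\subset M$ of finite index has the {\it Rohlin property} if there is a sequence of projections $e_k\in M$ with $E_N(e_k)=[M:N]^{-1}$ and $\Vert[e_k,x]\Vert_2\to0$ for every $x\in M$.

\begin{lem}\label{lem:ultra}
Let $N_n\subset M_n$ be subfactors with the Rohlin property whose indices converge to $\lambda<\infty$. Then $\lambda$ is the index of a trace preserving expectation with the Rohlin property between separable simple unital $C^*$-algebras with a unique tracial state.
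\end{lem}

\begin{proof}
Let $N\subset M$ be the tracial ultraproduct, with expectation $E$. These algebras are II$_1$ factors. The inclusions $N_n\subset M_n$ have quasi-bases of bounded size and norm \cite{PP}, so $E$ has a quasi-basis and $\Index E=\lambda$. By a diagonal choice, every countable subset of $M$ commutes with some projection $e\in M$ satisfying $E(e)=\lambda^{-1}$.

Choose an increasing sequence of separable unital $C^*$-subalgebras $A^{(k)}\subset M$, each invariant under $E$ and containing the quasi-basis, with the following two properties.
\begin{enumerate}
\item $A^{(k+1)}$ contains such a projection commuting with $A^{(k)}$.
\item For $x\in A^{(k)}$, the scalar $\tau(x)$ lies in the norm closed convex hull of the conjugates of $x$ by unitaries of $A^{(k+1)}$. The same holds for $A^{(k)}\cap N$ and $A^{(k+1)}\cap N$.
\end{enumerate}
Condition (2) can be met by the Dixmier property of $M$ and $N$. Let $A$ be the closure of the union and $P=E(A)$. By (2) and the faithfulness of $\tau$, both algebras are simple with a unique tracial state. Now apply Lemma~\ref{lem:limit}.
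\end{proof}

Applying the lemma to a constant sequence gives the following.

\begin{cor}\label{cor:factor}
The index of a II$_1$ subfactor with the Rohlin property belongs to $\cR$. In particular it obeys the restrictions of Theorem~\ref{thm:restriction}.
\end{cor}

Let $\Gamma$ be a finite connected bipartite graph with parts $V_0$ and $V_1$, norm $\delta\geq2$ and positive eigenvector $d$. We give each edge both orientations and write $\bar a$ for the reverse of $a$. The algebra in the next lemma is a compact face algebra in the sense of T.~Hayashi \cite{Ha}; see also \cite{DT}. We include its construction because we need its trace.

\begin{lem}\label{lem:face}
There are a II$_1$ factor $Q$, projections $p_{vw}\in Q$ with trace proportional to $d(v)d(w)$, and elements $u_{a,b}\in p_{s(a)s(b)}Qp_{t(a)t(b)}$ for all oriented edges $a,b$, such that:
\begin{enumerate}
\item For all vertices $v',w$, the matrix $(u_{a,b})_{t(a)=v',\,s(b)=w}$ is a unitary from $\bigoplus_bp_{v't(b)}L^2(Q)$ onto $\bigoplus_ap_{s(a)w}L^2(Q)$.
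\item $\displaystyle u_{a,b}^*=\Big(\frac{d(s(a))\,d(t(b))}{d(t(a))\,d(s(b))}\Big)^{1/2}u_{\bar a,\bar b}$.
\end{enumerate}
\end{lem}

\begin{proof}
The Temperley--Lieb category with loop value $\delta$ acts on the Hilbert spaces spanned by paths in $\Gamma$. The cup at a vertex $v$ is the vector
$$
R_v=\sum_{s(a)=v}\big(d(t(a))/d(v)\big)^{1/2}a\bar a.
$$
Let $\mathcal A$ be spanned by symbols $[\xi,\eta]$, linear in $\xi$ and conjugate linear in $\eta$, where $\xi$ and $\eta$ lie in path spaces of equal length. We impose the relations $[T\xi,\eta]=[\xi,T^*\eta]$ for all Temperley--Lieb morphisms $T$. By semisimplicity,
$$
\mathcal A=\bigoplus_{n\geq0}\ \bigoplus_{v,v',w,w'}F_n(v,v')\otimes\overline{F_n(w,w')},
$$
where $F_n(v,v')$ is the range of the $n$-th Jones--Wenzl projection on paths from $v$ to $v'$.

Multiply symbols by concatenation. For $\xi$ from $v$ to $v'$ and $\eta$ from $w$ to $w'$, put
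$$
[\xi,\eta]^*=\Big(\frac{d(v)d(w')}{d(v')d(w)}\Big)^{1/2}[\bar\xi,\bar\eta],
$$
where the bar is the conjugate linear reversal of paths. Reversal fixes every $R_v$, and the coefficient is multiplicative under concatenation. So $\mathcal A$ is a $*$-algebra. Put $p_{vw}=[v,w]$ and $u_{a,b}=[a,b]$. Then (2) holds by definition. The defining relation for the cup gives
$$
\sum_{t(a)=v'}u_{a,b}^*u_{a,b'}=\delta_{bb'}\,p_{v't(b)},\qquad
\sum_{s(b)=w}u_{a,b}u_{a',b}^*=\delta_{aa'}\,p_{s(a)w}
$$
whenever $s(b)=s(b')$ and $t(a)=t(a')$, respectively. This is (1).

Define a functional $h$ by $h(p_{vw})=d(v)d(w)$ and $h=0$ on the summands with $n\geq1$. Let $x=[\xi,\eta]$ and $y=[\xi',\eta']$ lie in summands of $\mathcal A$. If the summands differ, then $h(xy^*)=h(y^*x)=0$. If both equal $F_n(v,v')\otimes\overline{F_n(w,w')}$, then pairing with $n$ nested cups gives
$$
h(xy^*)=\frac{d(v)d(w')}{\Delta_n}\,\langle\xi,\xi'\rangle\langle\eta',\eta\rangle=h(y^*x),
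$$
where $\Delta_n>0$ is the dimension of the $n$-th Jones--Wenzl object. So $h$ is a faithful positive trace. By (1) the generators act boundedly in its GNS representation. Normalize $h$ and embed the weak closure in a II$_1$ factor $Q$, preserving the trace.
\end{proof}

\begin{prp}\label{prp:leaf}
Suppose that every vertex in $V_0$ is adjacent to a vertex of degree one. Then there is a II$_1$ subfactor of index $\delta^2$ with the Rohlin property.
\end{prp}

\begin{proof}
Put $K(v,w)=p_{vw}L^2(Q)$. Let $P\subset A$ be an inclusion of the form \eqref{eq:graph} over some II$_1$ factor, with the weights \eqref{eq:weights}. Let $P'\subset A'$ be the inclusion of the same form given by the modules
$$
H'_w=\bigoplus_{v\in V_0}H_v\otimes K(v,w),\qquad w\in V_0.
$$
In what follows all edges are directed from $V_0$ to $V_1$. Put $y_{b,a}=u_{\bar a,\bar b}^*$. By Lemma~\ref{lem:face}~(1), for $v\in V_0$ and $w'\in V_1$ these elements form a unitary
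$$
\bigoplus_{s(a)=v}K(t(a),w')\longrightarrow\bigoplus_{t(b)=w'}K(v,s(b)).
$$
Hence the formula
$$
\iota(x)_{bb'}=\sum_{t(a)=t(a')}x_{aa'}\otimes y_{b,a}y_{b',a'}^*
$$
defines a unital normal embedding $\iota\colon A\to A'$. On $P$ it is the natural embedding into $P'$. By Lemma~\ref{lem:face}~(2) and then (1), for $t(a)=t(a')$,
$$
\sum_{s(b)=w}\frac{d(t(b))}{\delta\,d(w)}\,y_{b,a}y_{b,a'}^*
=\delta_{aa'}\,\frac{d(t(a))}{\delta\,d(s(a))}\,1_{K(s(a),w)}.
$$
This says that $E'\circ\iota=\iota\circ E$.

Since $\dim_QK(v,w)$ is proportional to $d(v)d(w)$, the map $\iota$ preserves the normalized traces. For the same reason, $\tau(z\iota(x))=\tau(z)\tau(x)$ for $x\in A$ and $z$ in the center of $A'$, and likewise for $P$ and $P'$.

Iterate the construction, and let $N\subset M$ be the weak closure of the inductive limit with respect to the trace. The expectation of a central element of $M$ onto any stage is central there, so by the last remark its expectation onto the preceding stage is a scalar. Hence $M$ is a factor, and similarly so is $N$. By Lemmas~\ref{lem:graph} and~\ref{lem:limit}, $[M:N]=\delta^2$.

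For each $v\in V_0$ choose an adjacent vertex $\ell_v$ of degree one. Then $d(\ell_v)=d(v)/\delta$. At each stage, the central projection supported on the vertices $\ell_v$ therefore has expectation $\delta^{-2}$. These projections form the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}~(2)]
J.~Shearer \cite{Sh} proved that every real number at least $(2+\sqrt5)^{1/2}$ is a limit of norms of finite graphs. Passing to a component of the bipartite double, we may take these graphs connected and bipartite. So there are such graphs $\Gamma_n'$ with $\Vert\Gamma_n'\Vert^2\to\lambda-1$.

Attach one new vertex of degree one to each vertex in the part $V_0$ of $\Gamma_n'$, and call the result $\Gamma_n$. This adds the identity to $\Lambda\Lambda^t$, where $\Lambda$ is the $V_0\times V_1$ incidence matrix. Hence $\Vert\Gamma_n\Vert^2=\Vert\Gamma_n'\Vert^2+1\to\lambda$. Apply Proposition~\ref{prp:leaf} and Lemma~\ref{lem:ultra}.
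\end{proof}

Corollary~\ref{cor:main} now follows from Theorem~\ref{thm:restriction} and Theorem~\ref{thm:existence}~(1) and (2).

\subsection{Kirchberg algebras}

When no trace has to be preserved, one graph with varying weights suffices.

\begin{proof}[Proof of Theorem~\ref{thm:existence}~(3)]
Since $\lambda\geq5$, there are $s_1,s_2>0$ with
$$
s_1+s_2=1-\lambda^{-1},\qquad s_1^{-1}+s_2^{-1}=\lambda.
$$
On $B=M_2\oplus\C$ consider the state
$$
\psi(x,z)=s_1x_{11}+s_2x_{22}+\lambda^{-1}z.
$$
It has index $\lambda$ by Lemma~\ref{lem:graph}; in other words, it is a $\delta$-form with $\delta^2=\lambda$. The central projection $e=(0,1)$ satisfies $\psi(e)=\lambda^{-1}$.

Let $G$ be the quantum automorphism group of $(B,\psi)$ and $h$ its Haar state. We use two known facts. First, $G$ acts ergodically on $B$ \cite{Ba}. So the reduced coaction $\alpha_0\colon B\to B\otimes C_r(G)$ satisfies
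$$
(\psi\otimes\id)\alpha_0(x)=\psi(x)1,\qquad(\id\otimes h)\alpha_0(x)=\psi(x)1.
$$
The second identity shows that $x\mapsto(z\otimes1)\alpha_0(x)$ is injective for each nonzero central projection $z\in B$.

Second, $C_r(G)$ is exact. Indeed, $G$ is monoidally equivalent to the quantum automorphism group of $M_2$ with a $\delta$-form \cite{DV}. That group is $SO_q(3)$ \cite{So}, whose $C^*$-algebra is nuclear. Exactness of the reduced $C^*$-algebra is invariant under monoidal equivalence \cite[Theorem 6.1]{VV}.

By \cite{KP}, $C_r(G)$ embeds unitally in $\cO_2$. Choose a nonzero projection $p\in\cO_\infty$ with $[p]=0$ in $K_0$. Then $\cO_2$ embeds unitally in $p\cO_\infty p$, and
$$
\alpha(x)=\alpha_0(x)+x\otimes(1-p)
$$
defines a unital homomorphism $B\to B\otimes\cO_\infty$ with $(\psi\otimes\id)\alpha(x)=\psi(x)1$. Its component in each simple summand of $B\otimes\cO_\infty$ is injective.

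Put $A^{(k)}=B\otimes\cO_\infty^{\otimes k}$ and $E^{(k)}=\psi\otimes\id$, with connecting maps $\alpha\otimes\id$. These maps are compatible with the expectations. They send every nonzero element to a full element, so the limit $A_0$ is simple. It is also separable and nuclear. The limit of the subalgebras is $\cO_\infty^{\otimes\infty}\cong\cO_\infty$. Lemma~\ref{lem:limit}, applied with the central projections $e\otimes1\in A^{(k)}$, shows that $A_0\supset\cO_\infty$ has index $\lambda$ and the Rohlin property.

Finally, let $P$ be a unital Kirchberg algebra. Then $P\otimes\cO_\infty\cong P$ by \cite{KP}, and $P\otimes A_0$ is a Kirchberg algebra. So $P\otimes A_0\supset P\otimes\cO_\infty$ is the required inclusion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} T.~Banica, {\it Quantum groups and Fuss--Catalan algebras}, Comm. Math. Phys. 226 (2002), 221--232.

\bibitem{BS} S.~Barlak and G.~Szab\'o, {\it Sequentially split $*$-homomorphisms between $C^*$-algebras}, Internat. J. Math. 27 (2016), 1650105.

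\bibitem{BEK} J.~B\"ockenhauer, D.~E.~Evans and Y.~Kawahigashi, {\it Chiral structure of modular invariants for subfactors}, Comm. Math. Phys. 210 (2000), 733--784.

\bibitem{Ca} J.~C\'aceres, {\it The relative dimension set of an extremal subfactor of finite index}, arXiv:2611.02336.

\bibitem{DT} K.~De Commer and T.~Timmermann, {\it Partial compact quantum groups}, J. Algebra 438 (2015), 283--324.

\bibitem{DV} A.~De Rijdt and N.~Vander Vennet, {\it Actions of monoidally equivalent compact quantum groups and applications to probabilistic boundaries}, Ann. Inst. Fourier 60 (2010), 169--216.

\bibitem{GHJ} F.~Goodman, P.~de la Harpe and V.~F.~R.~Jones, {\it Coxeter graphs and towers of algebras}, MSRI Publ. 14, Springer, 1989.

\bibitem{Ha} T.~Hayashi, {\it Compact quantum groups of face type}, Publ. Res. Inst. Math. Sci. 32 (1996), 351--369.

\bibitem{Iz} M.~Izumi, {\it Finite group actions on $C^*$-algebras with the Rohlin property, I}, Duke Math. J. 122 (2004), 233--280.

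\bibitem{Jo} V.~F.~R.~Jones, {\it Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem{KP} E.~Kirchberg and N.~C.~Phillips, {\it Embedding of exact $C^*$-algebras in the Cuntz algebra $\cO_2$}, J. Reine Angew. Math. 525 (2000), 17--53.

\bibitem{KO} A.~Kirillov, Jr. and V.~Ostrik, {\it On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. 171 (2002), 183--227.

\bibitem{Ki} K.~Kitamura, {\it Classifiable $C^*$-algebras have quantum symmetries}, arXiv:2609.16999.

\bibitem{KT} K.~Kodaka and T.~Teruya, {\it The Rohlin property for coactions of finite dimensional $C^*$-Hopf algebras on unital $C^*$-algebras}, J. Operator Theory 74 (2015), 329--369.

\bibitem{OKT} H.~Osaka, K.~Kodaka and T.~Teruya, {\it The Rohlin property for inclusions of $C^*$-algebras with a finite Watatani index}, Contemp. Math. 503 (2009), 177--195.

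\bibitem{PP} M.~Pimsner and S.~Popa, {\it Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 57--106.

\bibitem{Po89} S.~Popa, {\it Relative dimension, towers of projections and commuting squares of subfactors}, Pacific J. Math. 137 (1989), 181--207.

\bibitem{Po93} S.~Popa, {\it Markov traces on universal Jones algebras and subfactors of finite index}, Invent. Math. 111 (1993), 375--405.

\bibitem{Po23} S.~Popa, {\it $W^*$-representations of subfactors and restrictions on the Jones index}, Enseign. Math. 69 (2023), 149--215.

\bibitem{Sh} J.~B.~Shearer, {\it On the distribution of the maximum eigenvalue of graphs}, Linear Algebra Appl. 114/115 (1989), 17--20.

\bibitem{So} P.~M.~So{\l}tan, {\it Quantum $SO(3)$ groups and quantum group actions on $M_2$}, J. Noncommut. Geom. 4 (2010), 1--28.

\bibitem{VV} S.~Vaes and R.~Vergnioux, {\it The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. 140 (2007), 35--84.

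\bibitem{Wa} Y.~Watatani, {\it Index for $C^*$-subalgebras}, Mem. Amer. Math. Soc. 83 (1990), no.~424.

\bibitem{We} H.~Wenzl, {\it On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada 9 (1987), 5--9.

\end{thebibliography}

\end{document}
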